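\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Fokker-Planck Equation for Fractional Systems\\[2mm]
in a Locally Interacting Gas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Fokker-Planck equation for a heavy particle in a fractional (power)
system is obtained from the Liouville equation as a limit theorem.
The gas particles interact with each other inside an arbitrary fixed ball
around the heavy particle and are free outside it.
The density, the temperature and the strength of the potentials are arbitrary.
No decay of correlations is assumed, and the Green-Kubo coefficient is
proved to exist.
A class of non-potential forces is included, for which the formally derived
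equation and its stationary solution have to be corrected.
For an ideal gas, the Hamiltonian case is settled for every $C^2$ potential
of finite range in every dimension.
\end{abstract}

\noindent
Keywords: Fokker-Planck equation; Liouville equation; non-Hamiltonian systems;
Green-Kubo formula; Brownian particle

\section{Introduction}

Kinetic equations for a heavy particle in a gas are usually obtained by
expanding the Liouville equation in the mass ratio \cite{LR,RD}.
Tarasov \cite{T} extended this calculation to fractional (power) systems
\cite{T1,T2} and to non-potential forces.
These derivations are formal. They neglect memory terms without an estimate,
and they assume that the time integral of the force correlation exists.

Rigorous results are known for an ideal gas.
Hard collisions were treated by Holley \cite{H} and by D\"urr, Goldstein and
Lebowitz \cite{DGL}.
Kusuoka and Liang \cite{KL} allowed smooth potentials and several heavy
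particles, but required a lower bound on the energy of the gas particles,
which excludes the Gibbs distribution.
Liang \cite{Li} removed this bound for one heavy particle and a class of
repulsive potentials in three or more dimensions.
For an interacting gas of hard disks, the Ornstein-Uhlenbeck process was
derived in Ref.~\cite{BGS} in a joint limit of large mass and low density.
A different, weak-coupling limit for an ideal gas in four or more dimensions
was recently obtained in Ref.~\cite{BL}.

In this paper, we prove the Fokker-Planck limit with the density, the
temperature and the potentials held fixed, for a gas whose particles interact
with each other within a given distance of the Brownian particle.
The distance and the strength of the interaction are arbitrary.
To our knowledge, this is the first such result for a strongly interacting gas
in two or more dimensions.
The same proof covers the ideal gas with attractive, non-radial and trapping
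potentials in all dimensions.
It also covers non-potential forces for which the two kinetic coefficients of
Ref.~\cite{T} are different and depend on the momentum.
The fractional power $\alpha$ enters only through a change of variables,
so these statements are new already for $\alpha=1$.

The proof uses the balance of momentum in place of a rate of mixing.
Up to a boundary term, the momentum given to the Brownian particle is the
momentum that enters the interaction region minus the momentum that leaves it.
The incoming part is almost independent of the past, and the outgoing part is
almost independent of the future.
The main step is to approximate the outgoing part by a quantity whose
conditional mean vanishes in both directions of time.

Several ingredients have precedents.
Forward and backward martingales go back to Lyons and Zheng \cite{LZ},
and approximation in the norm of the limiting variance is familiar from the
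theory of Kipnis and Varadhan \cite{KV}.
Conservation laws were used to bound the variance of a heavy particle on the
line in Refs.~\cite{SS,ST}.
Ergodic and central limit theorems for bounded systems fed by an ideal gas
were proved in Refs.~\cite{GLR,ET}.
Interactions that are switched off outside a given region are used in
adaptive resolution simulations \cite{KFKP}.

Section 2 describes the model and studies the gas around a fixed particle.
In Sec.~3, we pass to the limit in the Liouville equation, state the theorem,
and solve the one-dimensional stationary equation.
Section 4 summarizes the result and its restrictions.

\section{Fractional phase space and gas around a fixed particle}

\subsection{Power variables and Gibbs distribution}

For $\alpha>0$ we write $x^{\alpha}={\rm sgn}(x)|x|^{\alpha}$,
componentwise for vectors.
Averages in the fractional phase space \cite{T} are taken with the measure
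\be
d\mu_{\alpha}(x)=\frac{|x|^{\alpha-1}dx}{\Gamma(\alpha)}
=\frac{dx^{\alpha}}{\alpha\Gamma(\alpha)}
\ee
in each coordinate. This is a constant multiple of Lebesgue measure in the
power variables. We absorb the constant in the distribution functions,
and we do not symmetrize them.

Let $Q,P$ be the coordinate and momentum of a Brownian particle of mass $M$
in dimension $d$. Let $q_i,p_i$ be those of gas particles of unit mass. Put
\[
x_i=q_i^{\alpha}-Q^{\alpha},\quad v_i=p_i^{\alpha},\quad
V=P^{\alpha}/M,\quad w_i=v_i-V .
\]
The potential energy and the potential force on the Brownian particle are
\be \label{W}
W=\sum_i U(x_i)+\sum_{i<j}\chi(x_i)\chi(x_j)\varphi(x_i-x_j),\qquad
F=-\frac{\partial W}{\partial Q^{\alpha}}=\sum_i\nabla_iW .
\ee
We fix a ball $\Lambda=\{|x|<R\}$ and impose the following conditions:

(1) $U\in C^2(\mathbb{R}^d)$, and $U=0$ outside $\Lambda$;

(2) $\chi\in C^2(\mathbb{R}^d)$, $0\le\chi\le1$, and $\{\chi>0\}=\Lambda$;

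(3) $\varphi\in C^2(\mathbb{R}^d)$ is even and stable, that is,
$\sum_{i<j\le m}\varphi(x_i-x_j)\ge-Cm$ for all configurations.

\noindent
Two cases are considered:

(I) {\it Interacting gas:} $d\ge2$, and $\varphi$ is not constant in any
neighborhood of $0$.

(II) {\it Ideal gas:} $d\ge1$, and $\varphi=0$.

The pair sum in (\ref{W}) is the mean pair energy of a random subset that
contains each particle $i$ independently with probability $\chi(x_i)$.
Hence $W\ge-Cm$ when there are $m$ particles in $\Lambda$.
The grand canonical Gibbs distribution with activity $z>0$ and inverse
temperature $\beta>0$ has the densities
\be \label{Gibbs}
{\rm const}\cdot\frac{z^m}{m!}\,e^{-\beta W}\prod_{i=1}^m g(v_i),\qquad
g(v)=(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}.
\ee
The particles outside $\Lambda$ form a Poisson gas of intensity
$z\,g(v)\,dx\,dv$, independent of the particles inside.
The number of particles inside has all exponential moments.
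Their density in space is bounded, because adding one particle to $m$ others
changes $W$ by $O(1+m)$.

\subsection{Frozen gas and momentum balance}

In the rest of Sec.~2 the Brownian particle is at rest.
The {\it frozen gas} fills $\mathbb{R}^d$, starts from the Gibbs distribution,
and obeys
\be \label{frozen}
\dot x_i=w_i,\qquad \dot w_i=-\nabla_iW .
\ee
Its probability and average are denoted by $\Prob_0$ and $\E_0$.
Let $Z_t$ be the set of pairs $(x_i,w_i)$ with $x_i\in\Lambda$ at time $t$.
A {\it visitor} of a time interval is a particle that lies in $\Lambda$ at
some time of this interval. The {\it record} of the interval is the unordered
family of the trajectories $(x_i,w_i)$ of its visitors during the interval.

A particle that has left $\Lambda$ never returns.
The particles that enter during successive unit intervals form independent,
identically distributed, finite Poisson sets.
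Thus the motion is well defined, $Z_k$ is a Markov chain, and the records
before and after time $k$ are independent given $Z_k$.
The records are stationary and invariant under time reversal
$(t,w)\to(-t,-w)$. Indeed, this is true on a torus by Liouville's theorem,
and the record of a bounded interval is the same on $\mathbb{R}^d$ and on a
large torus with probability tending to one.

Let $\Pi_k$ be the sum of the velocities in $Z_k$.
Summing over the visitors of $[k,k+1]$, we define the incoming and outgoing
momenta
\be
A_k=\sum_{x_i(k)\notin\Lambda}w_i(k),\qquad
B_k=\sum_{x_i(k+1)\notin\Lambda}w_i(k+1).
\ee
We also put
\[
\xi_k=\int_k^{k+1}F(t)\,dt,\qquad
\Xi_k=\int_k^{k+1}\!\!\int_k^tF(s)\otimes F(t)\,ds\,dt .
\]
Equations (\ref{W}) and (\ref{frozen}) give
\be \label{bal}
\xi_k=A_k-B_k+\Pi_k-\Pi_{k+1}.
\ee
The $A_k$ are independent and identically distributed, with zero mean and all
moments. Time reversal exchanges $A$ with $-B$, so the $B_k$ have the same
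properties.

The {\it itinerary} of a visitor of $[0,n]$ is the list of the integer times
at which it lies in $\Lambda$ and of the intervals $[k,k+1]$ of which it is a
visitor. An {\it elementary functional} of length $n$ is a scalar, vector or
matrix polynomial in the following quantities, all taken within $[0,n]$:
$\xi_k$, $\Xi_k$, the indicators of $\{Z_k=\emptyset\}$, and the sums of
$w_i(k)$ over the visitors with a prescribed itinerary.
This class is invariant under time reversal, and its members have all moments.
We write $G_k$ for the functional $G$ shifted in time by $k$, and
\[
G^{(n)}=G_0+\dots+G_{n-1}.
\]
In particular, $A=A_0$, $B=B_0$ and $\xi=\xi_0$.

We call an elementary functional $G$ of length $n$ {\it forward centered} if
$\E_0[G|Z_0]=0$, {\it backward centered} if $\E_0[G|Z_n]=0$, and
{\it doubly centered} if both hold.
By the Markov property, these conditions persist when $n$ is increased.
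The functional $A$ is forward centered, and $B$ is backward centered. Define
\be
\|G\|_*^2=\limsup_{N\to\infty}\frac1N\E_0|G^{(N)}|^2,\qquad
\langle G,H\rangle=\lim_{N\to\infty}\frac1N\E_0\,G^{(N)}\otimes H^{(N)},
\ee
the latter when the limit exists.
If $G$ and $H$ have length $n$ and are centered in the same direction, then
$\E_0\,G\otimes H_k=0$ for $|k|\ge n$. Therefore
\be \label{fin}
\langle G,H\rangle=\sum_{|k|<n}\E_0\,G\otimes H_k,\qquad
\|G\|_*^2\le2n\,\E_0|G|^2 .
\ee
In the same way,
\be \label{cov}
\langle G,A\rangle=\E_0\,G\otimes A^{(n)},\quad
\langle G,B\rangle=\E_0\,G\otimes B^{(n)},\quad
\langle G,\xi\rangle=\E_0\,G\otimes\xi^{(n)}
\ee
for forward, backward and doubly centered $G$, respectively.

\subsection{Return to the empty state}

Let us show that in case (I) the chain $Z_k$ reaches $\emptyset$ from every
state with positive probability.
Take a state with $m\ge1$ particles, one of them at $x_1$, and put
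\[
h(x')=\chi(x')\,\nabla_x\bigl[\chi(x)\varphi(x-x')\bigr]\Big|_{x=x_1}.
\]
If $h\equiv0$, then $\varphi(s)\nabla\chi(x_1)+\chi(x_1)\nabla\varphi(s)=0$
for small $s$. The first term is even in $s$ and the second is odd.
So $\nabla\varphi=0$ near the origin, which is excluded.
For $d\ge2$, a continuous function of compact support with zero integral along
every line has zero Fourier transform.
Hence $h$ has an integral $\bar h\ne0$ along some line.

Fix $a>0$, and send $j$ particles along this line from a common point outside
$\overline\Lambda$ with the common speed $j/a$. They remain coincident.
All accelerations are $O(j)$, and the crossing lasts a time $O(1/j)$.
As $j\to\infty$, the path of the added particles tends to the line, their
speed changes by $O(1)$, and the original particles move by $O(1/j)$.
The velocity of the first particle therefore changes by $-a\bar h+o(1)$.
After the crossing, the force on it is bounded by a constant that depends only
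on $m$. If we take first $a$ and then $j$ large, this particle and all the
added ones lie outside $\overline\Lambda$ at time $1$.

The last property holds on an open set of initial data of the added particles.
With positive probability, the particles that enter during $[0,1]$ are exactly
$j$ particles with such data. So the number of particles in $\Lambda$
decreases with positive probability, and the claim follows by induction.

The state $\emptyset$ has stationary probability $p>0$ and is followed by
itself with positive probability. Thus the chain is irreducible with respect
to the point mass at $\emptyset$, and it is aperiodic.
Such a chain converges in total variation to its stationary distribution from
almost every initial state \cite[Theorem 4]{RR}.
Consequently, the records are ergodic, and as $j\to\infty$,
\be \label{mix}
\Prob_0(Z_j=\emptyset\,|\,Z_0)\to p,\qquad
\Prob_0(Z_{-j}=\emptyset\,|\,Z_0)\to p\qquad\mbox{in } L^4 .
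\ee
The second relation is the time reversal of the first.
We shall not need a rate in (\ref{mix}).

\subsection{Approximation of the outgoing momentum}

We now prove that for every $\delta>0$ there is a doubly centered elementary
functional $G$ such that
\be \label{key}
\|B-G\|_*\le\delta .
\ee

In case (I), let $J_n$ be the indicator of $\{Z_0=Z_n=\emptyset\}$, and put
\be
G^{[n]}=\frac{J_n\,(B^{(n)}-c_n)}{np^2},\qquad c_n=\E_0[B^{(n)}\,|\,J_n=1].
\ee
This functional has zero mean and vanishes unless both end states are empty,
so it is doubly centered.
Since the $B_k$ are independent, $\|B^{(n)}\|_{L^4}\le C\sqrt n$.
Since $\E_0J_n\to p^2$, also $|c_n|\le C\sqrt n$.
By (\ref{fin}), the norms $\|G^{[n]}\|_*$ are bounded.

Let $H$ be backward centered, of length $l$. Then
$\langle G^{[n]},H\rangle=\sum_{-l<k<n}\E_0\,G^{[n]}\otimes H_k$.
Fix $j$. Let $B'$ and $H'$ be the sums of those $B_k$ and $H_k$ whose time
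intervals lie in $[j,n-j]$. The number of omitted terms does not depend on
$n$, so
\be \label{trim}
\langle G^{[n]},H\rangle
=\frac1{np^2}\,\E_0\bigl[J_n\,(B'-c_n)\otimes H'\bigr]+O(n^{-1/2}).
\ee
Conditioning on the record of $[j,n-j]$ replaces $J_n$ by
\[
\Prob_0(Z_0=\emptyset\,|\,Z_j)\;\Prob_0(Z_n=\emptyset\,|\,Z_{n-j}).
\]
By (\ref{mix}), this product tends to $p^2$ in $L^4$ as $j\to\infty$,
uniformly in $n>2j$.
Moreover, $\|B'-c_n\|_{L^4}$ and $\|H'\|_{L^2}$ are at most $C\sqrt n$,
and $\E_0H'=0$.
We apply H\"older's inequality in (\ref{trim}), and let first $n$ and then $j$
tend to infinity. This gives $\langle G^{[n]},H\rangle\to\langle B,H\rangle$.

Hence $G^{[n]}\to B$ weakly in the Hilbert space obtained by completing the
backward centered functionals in the seminorm $\|\cdot\|_*$.
A closed linear subspace is weakly closed.
So (\ref{key}) holds for a finite linear combination of the $G^{[n]}$.

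In case (II), the gas is a Poisson set of trajectories with the invariant
intensity $z\,g(w)e^{-\beta U(x)}dx\,dw$.
Let $G$ be the contribution to $B_{n-1}$ of the particles with
$x_i(0)\notin\Lambda$, minus its mean.
It involves only trajectories that lie outside $\Lambda$ at times $0$ and $n$,
so it is doubly centered.
The difference $B_{n-1}-G$ is a centered sum over the set $E_n$ of
trajectories that lie in $\Lambda$ at time $0$ and leave during $(n-1,n]$.
The integer time shifts of $E_n$ are disjoint. Therefore
\[
\|B-G\|_*^2=\|B_{n-1}-G\|_*^2=\int_{E_n}|w(n)|^2 ,
\]
where the integral is taken with the Poisson intensity.
The sets $E_1,E_2,\dots$ are disjoint subsets of $\{x(0)\in\Lambda\}$, and
$|w(n)|^2\le|w(0)|^2+C$ by conservation of energy.
So the integrals have a finite sum over $n$, and (\ref{key}) holds for
large $n$.

In both cases we put
\be \label{Gpm}
G^+=A-G,\qquad G^-=B-G .
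\ee
Then $G^+$ is forward centered, $G^-$ is backward centered, and (\ref{bal})
gives
\be \label{small}
\|\xi-G^+\|_*=\|G^-\|_*\le\delta .
\ee

\subsection{Green-Kubo matrix}

The limits $\langle G^+,G^+\rangle$ and $\langle G^+,A\rangle$ exist by
(\ref{fin}). Since $\delta$ in (\ref{small}) is arbitrary,
$\langle\xi,\xi\rangle$ and $\langle\xi,A\rangle$ exist too.
Time reversal gives $\langle\xi,B\rangle=-\langle\xi,A\rangle$, and
(\ref{bal}) gives
$\langle\xi,\xi\rangle=\langle\xi,A\rangle-\langle\xi,B\rangle$.
Thus we can define
\be \label{D}
D=\tfrac12\langle\xi,\xi\rangle=\langle\xi,A\rangle .
\ee
The matrix $\E_0\,F(0)\otimes F(t)$ is symmetric by time reversal.
Its Laplace transform is $\lambda^2/2$ times that of
$\E_0(\int_0^tF)^{\otimes2}=2Dt+o(t)$. We obtain
\be \label{GK}
D=\lim_{\lambda\to0+}\int_0^{\infty}e^{-\lambda t}\,
\E_0\,F(0)\otimes F(t)\,dt .
\ee

The matrix $D$ is positive definite if $d\ge2$ and $U\not\equiv0$.
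Indeed, suppose that $e\cdot De=0$ for some $e\ne0$.
Choose $c$ so that $H=J_1(e\cdot\xi-c)$ has zero mean.
By (\ref{cov}), $\E_0H^2=\langle H,e\cdot\xi\rangle=0$.
So $e\cdot\xi=c$ almost surely on $\{J_1=1\}$, and $c=0$ because with positive
probability no particle enters.
But $e\cdot\nabla U$ has a nonzero integral along some line.
A single fast particle sent near this line gives $J_1=1$ and $e\cdot\xi\ne0$,
which is a contradiction.

\subsection{Average values of the second-order terms}

Let $n$ be the length of $G$ in (\ref{Gpm}).
The following matrices will appear in Sec.~3:
\be \label{Gam}
\Gamma^1=\Xi_0+\xi_0\otimes\Pi_1+\xi^{(n)}\otimes G^-,\qquad
\Gamma^2=G^+\otimes A^{(n)}-G^-\otimes B^{(n)} .
\ee
Their averages satisfy, with $C$ independent of $\delta$,
\be \label{GamD}
|\E_0\Gamma^1-D|+|\E_0\Gamma^2-D|\le C\delta .
\ee
For $\Gamma^2$, this follows from (\ref{cov}), (\ref{small}) and (\ref{D}).
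For $\Gamma^1$, we insert (\ref{bal}) into
$\sum_{k<N}(\Xi_k+\xi^{(k)}\otimes\xi_k)$ and sum by parts:
\[
\int_0^N\!\!\int_0^tF(s)\otimes F(t)\,ds\,dt
=\sum_{k=0}^{N-1}\Bigl(\Gamma^1_k+\xi^{(k)}\otimes G^+_k
-\xi^{(k+n)}\otimes G^-_k\Bigr)-\xi^{(N)}\otimes\Pi_N .
\]
The left side has mean $ND+o(N)$, and the last term has mean $O(\sqrt N)$.
The terms with $G^+_k$ have zero mean.
In the terms with $G^-_k$, we can replace $\xi^{(k+n)}$ by $\xi^{(N+n)}$
without changing the mean, since $G^-$ is backward centered.
Dividing by $N$, we get $|\E_0\Gamma^1-D|\le\|\xi\|_*\|G^-\|_*$.

We also need the time averages
\be \label{erg}
\frac1N\sum_{k=0}^{N-1}\Gamma^j_k\to\E_0\Gamma^j\quad\mbox{in } L^1,
\qquad j=1,2 .
\ee
In case (I), they follow from ergodicity.

In case (II), call a particle {\it bound} if it stays in $\Lambda$ at all
times, and {\it scattered} if it enters and leaves.
Consider the trajectories that have been in $\Lambda$ since $t=-\infty$ and
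leave during $(k,k+1]$. For $k\ge0$, these sets have equal measures and are
disjoint subsets of $\{x(0)\in\Lambda\}$, so they are null.
By this and time reversal, almost surely every visitor is bound or scattered.
The scattered particles are determined by the independent sequence of entries.
They form a mixing process, independent of the bound particles.
This proves (\ref{erg}) for $\Gamma^2$, and also for $\Gamma^1$ if almost
surely there are no bound particles.

If there are bound particles, (\ref{erg}) still holds for the symmetric part
of $\Gamma^1$. We have
\[
\Gamma^1+(\Gamma^1)^{T}=(\xi_0+\Pi_1)^{\otimes2}-\Pi_1^{\otimes2}
+\xi^{(n)}\otimes G^-+G^-\otimes\xi^{(n)} .
\]
Split $\xi$ and $\Pi$ into bound and scattered parts.
The purely scattered terms are ergodic.
The purely bound terms telescope, since $\xi_0+\Pi_1=\Pi_0$ for the bound
parts. Each mixed term is the product of a bound factor and an independent
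scattered factor. The scattered factor has zero mean, by (\ref{bal}) and time
reversal. So the autocovariance of the product tends to zero, and its time
average tends to zero in $L^2$.

\section{Fokker-Planck equation as a limit of Liouville equation}

\subsection{Liouville equation and its stationary extension}

Now let the Brownian particle move. We use the variables
\be
\eps=M^{-1/2},\qquad y=\eps Q^{\alpha},\qquad u=\eps P^{\alpha},\qquad
\tau=\eps^2t ,
\ee
so that $V=\eps u$. The total force on the Brownian particle is
\be \label{force}
f=S(y,u)F+\eps K(y,u).
\ee
Here $S$ is a bounded smooth matrix function, $K$ is a smooth vector function,
and all their derivatives of positive order are bounded.
The Hamiltonian case is $S\equiv1$, $K=0$.
In case (II), we assume in addition that
\be \label{extra}
S\equiv1,\quad\mbox{or}\quad d=1,\quad
\mbox{or the frozen gas has no bound particles.}
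\ee

The positions $x_i$ lie on a torus of side $L\ge M^{3/2}$, and
$Q\in\mathbb{R}^d$. For each number $m$ of gas particles, the distribution
function obeys the Liouville equation
\be \label{Liou}
\frac{\partial\rho_m}{\partial t}
+\sum_{i=1}^m\Bigl(p_i^{\alpha}\cdot\frac{\partial\rho_m}{\partial q_i^{\alpha}}
-\nabla_iW\cdot\frac{\partial\rho_m}{\partial p_i^{\alpha}}\Bigr)
+\frac{P^{\alpha}}{M}\cdot\frac{\partial\rho_m}{\partial Q^{\alpha}}
+\frac{\partial}{\partial P^{\alpha}}\cdot(f\rho_m)=0 .
\ee
At $t=0$ it is the product of the Gibbs distribution (\ref{Gibbs}) and an
arbitrary probability density $\rho^0(y,u)$ that does not depend on $M$.
The reduced distribution $\rho_B$ is obtained by integrating over the gas and
summing over $m$. The characteristics of (\ref{Liou}) are
\be \label{char}
\dot x_i=v_i-\eps u,\quad \dot v_i=-\nabla_iW,\quad
\dot y=\eps^2u,\quad \dot u=\eps SF+\eps^2K .
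\ee

Non-potential forces destroy the invariance of the Gibbs distribution.
We restore it with one extra variable, in the spirit of the Nos\'e-Hoover
construction \cite{Ho}.
Until Sec.~3.5, assume that $S-1$ and $K$ are periodic in $y$ and have compact
support in $u$, and regard $y$ as a point of a torus.
Let $r\in\mathbb{R}/4\mathbb{Z}$, and let $\Theta(r)$ be a smooth periodic
function equal to $r$ for $|r|\le1$.
Put $\zeta=(y,u,r)$, and let $\pi$ be the probability measure proportional to
$g(u)\,dy\,du\,dr$. For a vector function $h(y,u)$, the vector field
\[
Y[h]=\Theta'(r)\,h\cdot\nabla_u
+\Theta(r)\,(\beta u\cdot h-\nabla_u\cdot h)\,\partial_r
\]
has zero divergence with respect to $\pi$, because the contributions of its
two terms cancel. With $e_a$ the basis vectors, we define
\[
Y_a=\partial_{u_a}+Y[Se_a-e_a],\qquad Y_0=u\cdot\nabla_y+Y[K],
\]
and replace the last two equations in (\ref{char}) by
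\be \label{ext}
\dot\zeta=\eps\sum_{a=1}^dF_aY_a(\zeta)+\eps^2Y_0(\zeta).
\ee
As long as $|r|\le1$, the motion of the particles is unchanged.

The Hamiltonian part of the extended system preserves the product of $\pi$ and
(\ref{Gibbs}). So does the remaining part, since $F$ does not depend on
$\zeta$. Until Sec.~3.5, we start from this stationary distribution and denote
the average by $\E$.

In Secs.~3.2 and 3.3 we use only that $Y_a-\partial_{u_a}$ and
$Y_0-u\cdot\nabla_y$ are smooth, have compact support, and have zero
divergence with respect to $\pi$.
The reversal $(t,u,v_i)\to(-t,-u,-v_i)$ gives a system with the same
properties. Hence the estimates hold in both directions of time.

\subsection{Comparison with the frozen gas}

Records and elementary functionals are defined for the true motion by the same
formulas as before, with $w_i=v_i-V$.
Fix $T>0$ and an elementary functional $H$ of length $n$.
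Constants may depend on them, but not on $\eps$ or $L$.
An event is {\it negligible} if its probability is smaller than every power
of $\eps$.

Since $|\dot u|\le C\eps(1+|F|)$, stationarity shows that the maximum of $|u|$
over a unit interval has bounded moments of all orders.
Therefore, outside a negligible event,
\be \label{slow}
|V(t)|\le\eta:=\eps^{3/4}\quad\mbox{for}\quad
|t|\le N_*:=\lfloor2T\eps^{-2}\rfloor .
\ee

Identify the torus with a cube centered at the origin, and extend the initial
gas to $\mathbb{R}^d$ by independent Poisson particles.
Let $H^0$ be the value of $H$ on the frozen motion (\ref{frozen}) that starts
from all the data $(x_i(0),w_i(0))$. We claim that
\be \label{comp}
\E|H-H^0|=o(\eps).
\ee

Let $m_a$ be the number of particles with $|x_i(0)|\le R+n(|v_i(0)|+a)$.
If $|V|\le a$ on $[0,n]$, only these can be visitors in either motion.
Their velocities $v_i$ then change by at most $C(1+m_a)$.
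The moments of $m_a$, and of the sum of the initial speeds of these particles,
grow polynomially in $a$.
Summing over the values of $a=\lceil\max_{[0,n]}|V|\rceil$ with the
Cauchy-Schwarz inequality, we find that $H$ and $H^0$ have bounded moments of
all orders.

The number $m_1$ has all exponential moments.
So outside a negligible event, (\ref{slow}) holds, $m_1\le\ln(1/\eps)$, and
these $m_1$ particles have speeds below $\eps^{-1/2}$.
In particular, they do not reach the faces of the cube during $[0,n]$.
Their true motion satisfies $\ddot x_i=-\nabla_iW-\dot V$ with
$|\dot V|\le C\eps^2(1+m_1^2)$.
The forces have Lipschitz constant $C(1+m_1)$ in the maximum norm.
By Gronwall's inequality for a second-order equation, the true and frozen
positions and velocities differ on $[0,n]$ by at most
\be \label{Gron}
C\eps^2(1+m_1)^3e^{C\sqrt{m_1}}\le\eps^{7/4}.
\ee

Suppose that some particle has different itineraries in the two motions.
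Then for some $k$, either $|x_i(k)|$ or $\min_{[k,k+1]}|x_i|$ is within
$\eps^{7/4}$ of $R$ in the true motion.
By stationarity, it is enough to bound the probability of this for $k=0$.
The first possibility has probability $O(\eps^{7/4})$, because the density is
bounded. If only the second occurs, the particle starts outside $\Lambda$ and
penetrates no deeper than $\eps^{7/4}$.
The force on it is $O((1+m_1)\eps^{7/4})$, since the force vanishes on
$\partial\Lambda$.
Outside a negligible event, the distance from the origin to the segment
$x_i(0)+tw_i(0)$, $0\le t\le1$, is then within $\eps^{3/2}$ of $R$.
For given $w$, such initial points fill a volume $O((1+|w|)\eps^{3/2})$.

So all itineraries agree with probability $1-O(\eps^{3/2})$.
When they agree, (\ref{Gron}) bounds $|H-H^0|$ by $\eps^{7/4}$ times a
quantity with bounded moments. H\"older's inequality now gives (\ref{comp}).

Given $\zeta_0$, the frozen motion starts from the Gibbs distribution with all
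velocities shifted by $-V(0)$. As $V(0)\to0$, the law of its record on $[0,n]$
tends to that under $\Prob_0$ in total variation. Together with (\ref{comp}),
this shows that
\be \label{joint}
(\zeta_0,H)\ \mbox{converges in law, with all moments, to its law under }
\pi\otimes\Prob_0 .
\ee

\subsection{Conditional average values}

Let $\mathcal F_k$ be the $\sigma$-algebra generated by the path of $\zeta$ and
the record on $[0,k]$. Let $\mathcal G_k$ be the same for $[k,N_*]$.
For the functionals (\ref{Gpm}), put
\be
\widehat G^+_k=G^+_k\bigl(1+\beta\eps\,u_k\cdot A^{(n)}_k\bigr),\qquad
\widehat G^-_k=G^-_k\bigl(1+\beta\eps\,u_{k+n}\cdot B^{(n)}_k\bigr).
\ee
We shall prove that, uniformly in $0\le k\le N_*-n$,
\be \label{cond}
\E\bigl|\E[\widehat G^+_k|\mathcal F_k]\bigr|=o(\eps),\qquad
\E\bigl|\E[\widehat G^-_k|\mathcal G_{k+n}]\bigr|=o(\eps).
\ee
These estimates control all memory effects, including repeated collisions.
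The second is the first for the reversed system, so we prove only the first.

Shift the time $k$ to $0$, and write $X=\widehat G^+_0$.
Let $\Phi$ be a function of $\zeta$ and the record on $[-k,0]$, with
$|\Phi|\le1$. We have to show that $\E\,\Phi X=o(\eps)$ uniformly in $\Phi$.
By (\ref{slow}), we may assume that $\Phi=0$ unless $|V|\le\eta$ on $[-k,0]$.
Consider the set of incoming data
\[
I=\{(x,v):\ R<|x|\le\eps^{-1},\ \ |v|\le\eps^{-1/2},\ \
\hat x\cdot v<-\eta\},\qquad \hat x=x/|x| .
\]
If $|V|\le\eta$ on $[-k,0]$, a particle that is in $I$ at time $0$ satisfies
$\hat x\cdot x(-t)\ge|x|>R$ for $0\le t\le k$.
It also satisfies $|x(-t)|=O(\eps^{-5/2})<L/2$.
So it has never been in $\Lambda$ during $[-k,0]$.
By uniqueness for the equations of motion, adding or removing such particles
changes neither $\zeta$ nor the record on $[-k,0]$.
Hence $\Phi$ is a function of $\zeta_0$ and of the particles outside $I$.

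Let $X^0$ be the value of $X$ on the frozen motion.
Let $X^I$ be the same value when only $Z_0$ and the particles in $I$ are kept.
Suppose that $|V(0)|\le\eta$ and that a discarded particle enters $\Lambda$
before time $n$ in the frozen motion.
Then either $|v|>\eps^{-1/2}$, which is a negligible event, or
\[
-2\eta\le\hat x\cdot w<0,\qquad R\le|x|\le R+2n\eta .
\]
The latter has probability $O(\eta^2)=O(\eps^{3/2})$ in every dimension.
By H\"older's inequality and (\ref{comp}), the variables $X$, $X^0$ and $X^I$
differ by $o(\eps)$ in $L^1$.
The particles in $I$ are independent of all other initial data. Therefore
\be \label{Mark}
\E\,\Phi X=\E\bigl(\Phi\,\E[X^I|\zeta_0,Z_0]\bigr)+o(\eps)
=\E\bigl(\Phi\,\E[X^0|\zeta_0,Z_0]\bigr)+o(\eps).
\ee

Let $\mathcal E$ be the set of data $(x,w)$, $x\notin\Lambda$, that enter
$\Lambda$ before time $n$ in the frozen motion.
Given $\zeta_0$ and $Z_0$, the particles in $\mathcal E$ are Poisson with
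intensity $z\,g(w+V)$, where $V=V(0)$.
If $m'$ is their number, the density of their law with respect to the law at
$V=0$ is
\[
\exp\Bigl(-\beta V\cdot A^{(n)}-\tfrac12\beta|V|^2m'
-z\int_{\mathcal E}\bigl[g(w+V)-g(w)\bigr]dx\,dw\Bigr).
\]
The integral is smooth and even in $V$, because $\mathcal E=-\mathcal E$.
So the density equals $1-\beta V\cdot A^{(n)}+O(|V|^2)$ in $L^4$.
Its linear term cancels the linear term in $X^0$.
Since $\E_0[G^+|Z_0]=0$, for $|V|\le\eta$ we get
\[
\bigl|\E[X^0|\zeta_0,Z_0]\bigr|
\le C\eta^2\,\bigl(\E_0[\,|G^+|^2\,|Z_0]\bigr)^{1/2}.
\]
The last factor is bounded by a polynomial in the number and the speeds of the
particles in $Z_0$, so its mean is bounded.
With (\ref{Mark}), this proves (\ref{cond}).

\subsection{Limit of large mass}

Let $\psi(\zeta)$ be smooth, with bounded derivatives of all positive orders.
Define the vector $b=(Y_a\psi)$ and the matrix $c=(Y_aY_{a'}\psi)$, where
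$a,a'=1,\dots,d$, and write $c:\Xi=\sum c_{aa'}\Xi_{aa'}$.
In the next three formulas, the remainders are bounded in every $L^q$,
$q<\infty$, uniformly in $k$. Equation (\ref{ext}) gives
\be \label{Tay}
\psi(\zeta_{k+1})-\psi(\zeta_k)=\eps\,b(\zeta_k)\cdot\xi_k
+\eps^2c(\zeta_k):\Xi_k+\eps^2Y_0\psi(\zeta_k)+O(\eps^3).
\ee
For $j\le n$ and a vector $H$ with bounded moments, it also gives
\be \label{shift}
\bigl[b(\zeta_{k+j})-b(\zeta_k)\bigr]\cdot H
=\eps\,c(\zeta_k):\bigl(\xi^{(j)}_k\otimes H\bigr)+O(\eps^2).
\ee
In the true motion, (\ref{bal}) has the additional term $V(k)-V(k+1)$ for each
visitor. Thus
\be \label{bal2}
\xi_k=G^+_k-G^-_k+\Pi_k-\Pi_{k+1}+O(\eps^2).
\ee

Put $\psi_k=\psi(\zeta_k)+\eps\,b(\zeta_k)\cdot\Pi_k$ and
\[
\Delta^+_k=b(\zeta_k)\cdot
\bigl(\widehat G^+_k-\E[\widehat G^+_k|\mathcal F_k]\bigr),\qquad
\Delta^-_k=b(\zeta_{k+n})\cdot
\bigl(\widehat G^-_k-\E[\widehat G^-_k|\mathcal G_{k+n}]\bigr).
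\]
We substitute (\ref{bal2}) into (\ref{Tay}).
We apply (\ref{shift}) with $j=1$, $H=\Pi_{k+1}$ and with $j=n$, $H=G^-_k$.
Then we express $G^{\pm}_k$ through $\widehat G^{\pm}_k$ and use (\ref{cond}).
With the matrices (\ref{Gam}), the result is
\be \label{main}
\psi_{k+1}-\psi_k=\eps\,(\Delta^+_k-\Delta^-_k)
+\eps^2\bigl(Y_0\psi+c:\Gamma^1_k-\beta\,b\cdot\Gamma^2_ku\bigr)(\zeta_k)
+\theta_k ,
\ee
where $\E|\theta_k|=o(\eps^2)$ uniformly in $k$.

Along each residue class of $k$ modulo $n$, the $\Delta^+_k$ are martingale
differences, and the $\Delta^-_k$ are martingale differences in reversed time.
They have bounded fourth moments. By Burkholder's inequality, the sum of
$\eps\Delta^{\pm}_k$ over $l$ consecutive steps has $L^4$ norm at most
$C(\eps^2l)^{1/2}$. The sum of the second-order terms has $L^4$ norm at most
$C\eps^2l$. By Kolmogorov's criterion, these sums, linearly interpolated, are
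tight as continuous functions of $\tau\in[0,T]$.

The sum of all $|\theta_k|$ tends to zero in $L^1$.
The quantities $\eps\Pi_k$ and the oscillations of $\zeta$ over unit intervals
have fourth moments $O(\eps^4)$, so their maxima over $k\le N_*$ tend to zero
in probability.
Taking for $\psi$ the components of $u$ and the sines and cosines of the
periodic coordinates, we conclude that the processes
$\zeta^{\eps}(\tau)=\zeta_{\tau/\eps^2}$ are tight.

To identify the limit, let $\psi$ have compact support.
Let $\Phi$ be a bounded continuous function of the path $\zeta^{\eps}$ on
$[0,\tau_1]$. We sum (\ref{main}) over $\tau_1\le\eps^2k<\tau_2$, multiply by
$\Phi$, and average. There are three contributions.

(1) The terms $\Delta^+_k$ give zero, since $\Phi$ is
$\mathcal F_k$-measurable.

(2) The terms $\Delta^-_k$ and $\Delta^-_l$ are orthogonal for $|k-l|\ge n$.
By (\ref{cond}) and the moment bounds, $\Delta^-_k-b(\zeta_k)\cdot G^-_k\to0$
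in $L^2$, uniformly in $k$.
Stationarity, (\ref{joint}), (\ref{fin}) and (\ref{small}) then give
\[
\lim_{\eps\to0}\E\Bigl(\eps\sum_k\Delta^-_k\Bigr)^2
=(\tau_2-\tau_1)\int b\cdot\langle G^-,G^-\rangle b\;d\pi
\le T\delta^2\sup|b|^2 .
\]

(3) In the second-order terms, $\Gamma^j_k$ can be replaced by $\E_0\Gamma^j$.
To see this, divide the sum into blocks of $l$ steps, and replace $\zeta_k$ by
its value at the start of the block. The total error is $O(l\eps)$.
By stationarity and (\ref{joint}), the replacement of $\Gamma^j_k$ then costs,
as $\eps\to0$, at most
\[
C\,\E_0\Bigl|\frac1l\sum_{k=0}^{l-1}\Gamma^j_k-\E_0\Gamma^j\Bigr| .
\]
This tends to zero as $l\to\infty$ by (\ref{erg}).
In case (II) with bound particles, condition (\ref{extra}) makes $c$
symmetric, so only the symmetric part of $\Gamma^1$ is needed.

Using (\ref{GamD}), we find that every limit process $\bar\zeta$ satisfies
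\be \label{mp}
\Bigl|\E\,\Phi\Bigl(\psi(\bar\zeta(\tau_2))-\psi(\bar\zeta(\tau_1))
-\int_{\tau_1}^{\tau_2}\mathcal L\psi(\bar\zeta(\tau))\,d\tau\Bigr)\Bigr|
\le C\delta ,
\ee
where $C$ does not depend on $\delta$, and
\be
\mathcal L=Y_0+\sum_{a,a'=1}^dD_{aa'}\,(Y_aY_{a'}-\beta u_{a'}Y_a).
\ee
The left side of (\ref{mp}) does not depend on $\delta$, so it is zero.
Thus $\bar\zeta$ solves the martingale problem for $\mathcal L$.
This operator is the generator of an It\^o equation with Lipschitz
coefficients, and for such operators the martingale problem has a unique
solution \cite{SV}.
Hence $\zeta^{\eps}$ converges in law to the diffusion with generator
$\mathcal L$ and initial distribution $\pi$.

\subsection{Fokker-Planck equation and stationary solution}

It remains to remove the auxiliary assumptions of Sec.~3.1.
The convergence persists if the initial distribution is multiplied by a
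probability density $h(\zeta_0)$ with respect to $\pi$.
This is immediate for bounded continuous $h$, and it follows for all $h$ by
approximation in $L^1(\pi)$.

Now let $S$ and $K$ be general. By approximation in $L^1$, we may assume that
$\rho^0$ has compact support.
Change $S$ and $K$ outside a large set $\{|y|,|u|\le\ell\}$ so that the
assumptions of Sec.~3.1 hold, and take $r(0)$ uniform on $[-\kappa,\kappa]$.
Until $\zeta$ leaves the region $\{|y|,|u|<\ell,\ |r|<1\}$, the particles obey
the original equations (\ref{char}).
Until the same exit, the limit process obeys the Stratonovich equation
\be \label{SDE}
dy=u\,d\tau,\qquad du=(K-\beta SDu)\,d\tau+S\circ d\omega ,
\ee
where $\omega$ is a Brownian motion with covariance $2D\tau$.
Solutions of (\ref{SDE}) do not explode, because its It\^o coefficients grow
at most linearly.
In this region, the limit equation for $r$ is linear and homogeneous, so
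$r(\tau)/r(0)$ is a continuous process that does not depend on $r(0)$.

Therefore the limit probability of an exit by time $T$ tends to zero when first
$\kappa\to0$ and then $\ell\to\infty$.
The paths that exit by time $T$ form a closed set, so the upper limit of the
microscopic exit probabilities tends to zero as well.
We have proved the following result.

\medskip
\noindent{\bf Theorem.}
{\it Let the potentials satisfy conditions (1)--(3) of Sec.~2.1, and let the
force have the form (\ref{force}).
Assume case (I), or case (II) with (\ref{extra}).
Let $\alpha,z,\beta,R>0$ and the initial density $\rho^0$ be arbitrary.
Then the Green-Kubo limit $D$ in (\ref{GK}) exists. It is positive definite if
$d\ge2$ and $U\not\equiv0$.
As $M\to\infty$ with $L\ge M^{3/2}$, the process
$M^{-1/2}(Q^{\alpha},P^{\alpha})(M\tau)$ converges in law in
$C([0,T];\mathbb{R}^{2d})$, for every $T$, to the solution of (\ref{SDE}) with
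initial density $\rho^0$.
In particular, the reduced distribution $\rho_B$, in the variables $(y,u)$,
converges weakly at each $\tau$ to a weak solution of the Fokker-Planck
equation}
\be \label{FP}
\frac{\partial\rho}{\partial\tau}+u\cdot\nabla_y\rho+\nabla_u\cdot(K\rho)
=\sum_{i,a}\frac{\partial}{\partial u_i}\Bigl[(SD)_{ia}
\Bigl(\sum_j\frac{\partial(S_{ja}\rho)}{\partial u_j}+\beta u_a\rho\Bigr)\Bigr].
\ee

In the Hamiltonian case, Eq.~(\ref{FP}) takes in the original variables the
form
\be
\frac{\partial\rho}{\partial t}
+\frac{P^{\alpha}}{M}\cdot\frac{\partial\rho}{\partial Q^{\alpha}}
=\frac{\partial}{\partial P^{\alpha}}\cdot D
\Bigl(\frac{\partial\rho}{\partial P^{\alpha}}
+\frac{\beta P^{\alpha}}{M}\,\rho\Bigr).
\ee
In general, the Green-Kubo integrals of $SF$ with $SF$, and of $SF$ with $F$,
are
\be
\gamma^1=SDS^{T},\qquad \gamma^2=SD .
\ee
Up to sign and normalization, these are the two coefficients of Ref.~\cite{T}.
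The final equation of that paper has the whole of $\gamma^1$ under both
derivatives. In (\ref{FP}), only one factor $S$ stands under both.
The two forms differ in general when $S$ depends on the momentum.

Let us consider the one-dimensional ideal gas.
Here $\xi^{(N)}$ is the Poisson sum of $w_i(0)-w_i(N)$, and the particles that
lie in $\Lambda$ at time $0$ or $N$ contribute $O(1)$ to its variance.
A scattered particle is reflected if $w^2/2<U_*:=\max U$, and it is transmitted
with unchanged velocity if $w^2/2>U_*$. Counting both directions of arrival,
we get
\be
D=4z\int_0^{\sqrt{2U_*}}w^3g(w)\,dw
=\frac{8z}{\sqrt{2\pi\beta^3}}\Bigl[1-(1+\beta U_*)e^{-\beta U_*}\Bigr].
\ee

Suppose that $U_*>0$, $S>0$, and that $S$ and $K$ depend only on $u$.
A homogeneous stationary solution of (\ref{FP}) with zero flux satisfies
$K\rho=SD\,[(S\rho)'+\beta u\rho]$. Hence
\be \label{stat}
\rho(u)=\frac{\mathcal N}{\sqrt{\gamma^1(u)}}\,
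\exp\int_0^u\frac{K(s)-\beta\gamma^2(s)\,s}{\gamma^1(s)}\,ds,\qquad
u=\frac{P^{\alpha}}{\sqrt M},
\ee
where $\mathcal N$ is fixed by normalization when this function is integrable.
The ordering of derivatives in Ref.~\cite{T} leads to the prefactor
$1/\gamma^1$ in place of $1/\sqrt{\gamma^1}$.
For $S=1$ and $K=0$, Eq.~(\ref{stat}) is the fractional Maxwell distribution
$\mathcal N\exp(-\beta|P|^{2\alpha}/2M)$.

\section{Conclusion}

We have derived the Fokker-Planck equation for fractional (power) systems from
the Liouville equation, with convergence of the whole trajectory of the
Brownian particle on the kinetic time scale.
The existence of the Green-Kubo coefficient and the relation between friction
and diffusion are consequences of the proof.
The gas may be dense and strongly interacting in the region around the
particle, and the ideal gas may have slow and bound particles.
Non-potential forces of the form (\ref{force}) lead to a Stratonovich equation
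and to the non-Gaussian stationary distributions (\ref{stat}).

The result has three main restrictions.
First, the pair interaction is switched off outside a fixed ball, and $F$
includes the reaction to this switching. The homogeneous interacting fluid,
$\chi\equiv1$, is not covered, and we make no claim about $R\to\infty$.
Second, non-potential forces with an arbitrary dependence on the gas
coordinates are not covered.
Third, the proof gives no rate of convergence, since it uses no rate of return
to the empty state.

\end{document}
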